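\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}
\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}
\theoremstyle{remark}
\newtheorem{prb}[ntn]{Problem}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\w}{\mathfrak w}
\newcommand{\diff}{\mathrm d}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
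\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\len}{length}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal local cohomology of logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denham, Schenck, Schulze, Wakefield and Walther calculated the local cohomology of the logarithmic forms of a generic hyperplane arrangement. We show that their formulas are the case of equality in an inequality valid for all essential arrangements over any field, and that equality characterizes generic arrangements. For locally free arrangements the inequality bounds all intermediate local cohomology. In general it bounds the part on which Serre duality is perfect, and it fails for the full finite-length part.

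We also obtain the optimal regularity bound for the Ext modules of logarithmic forms and the optimal bound for the embedded components of the Jacobian ideal, and we extend the freeness criterion of the same authors to all reduced divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Along a free divisor, the modules of logarithmic forms have local cohomology only in the top degree. For other divisors the remaining local cohomology, or dually the higher Ext modules, measures the failure of freeness. Denham, Schenck, Schulze, Wakefield and Walther \cite[\S4]{DSSWW} determined it for a generic arrangement $\A$ of $n>\ell$ hyperplanes in $\ell$-space, in good characteristic. For $0<p<\ell-1$, the only higher Ext module of the relative logarithmic $p$-forms is $\Ext^p_S(\Omega^p_0(\A),S)$, and it has length $\binom{n-1}{\ell}$. Its dimension in degree $j-p$ is the value at $i=p$ of
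\begin{equation}\label{eq:g}
g(i,j)=\binom{n-\ell-1-j+i}{i}\binom{\ell-1-i+j}{j},\qquad 0\le j<n-\ell .
\end{equation}

The generic case is accessible through the resolutions of Rose--Terao \cite{RT91} and the Steiner bundles of Dolgachev--Kapranov \cite{DK93}. More recently, Burity, Simis and Toh\u{a}neanu \cite{BST} studied the saturation of its Jacobian ideal, and Raicu and Sam \cite{RS} showed that exterior powers of Schwarzenberger bundles have supernatural cohomology. Abe and Murai \cite{AM} calculated the local cohomology of the $1$-forms of graphic arrangements. For arbitrary arrangements there is no formula in terms of the intersection lattice, as Ziegler's pair shows already in rank three (see \cite{Wal17,DST}). What is available in general is a vanishing theorem: Derksen and Sidman \cite{DS04} bounded the regularity of logarithmic derivations, and Bath \cite{Bath} that of logarithmic forms.

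In this article we bound the local cohomology of an arbitrary arrangement in the degrees where it need not vanish. The extremal values turn out to be the numbers \eqref{eq:g}, and only generic arrangements attain them.

\subsection{Arrangements and their forms}

Let $S=\KK[x_1,\dots,x_\ell]$, with graded maximal ideal $\m$, and write $M^\vee=\Hom_S(M,S)$. Our statements on arrangements are insensitive to field extension, so we take $\KK$ algebraically closed. Its characteristic is arbitrary, except in Theorem~\ref{th:beta}.

\begin{ntn}
Throughout, $\A$ is a central, essential arrangement of $n$ distinct hyperplanes $H=\ker\alpha_H$ in $\KK^\ell$, and $f=\prod_H\alpha_H$. It is \emph{generic} if any $\ell$ of the $\alpha_H$ are independent. We set
\[
d=\ell-1,\qquad m=n-\ell,\qquad \PP=\PP^d_\KK .
\]
For a flat $X$, the hyperplanes containing $X$ form the arrangement $\A_X$.
\end{ntn}

The module $\Omega^p(\A)$ consists of the rational $p$-forms $\omega$ such that $f\omega$ is regular and, for each $H$, the form $\diff\alpha_H\wedge\omega$ has no pole along $H$. It is graded by $\deg x_i=\deg\diff x_i=1$. The kernel of contraction with the Euler field is $\Omega^p_0(\A)$. Both modules are reflexive, and $\Omega^p_0(\A)$ has rank $\binom dp$. At the prime of a flat $X$ they agree with those of $\A_X$. We use the following standard identifications (see \cite{OT,DS12}):
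\begin{gather}
\Omega^p(\A)=\Omega^p_0(\A)\oplus\frac{\diff\alpha_H}{\alpha_H}\wedge\Omega^{p-1}_0(\A),\label{eq:split}\\
\Omega^p_0(\A)=\Big(\bigwedge^p\Omega^1_0(\A)\Big)^{\vee\vee},\qquad
\Omega^{d-p}_0(\A)\cong\Omega^p_0(\A)^\vee(m),\label{eq:dual}\\
\Omega^p(\A_1\times\A_2)=\bigoplus_{a+b=p}\Omega^a(\A_1)\otimes_\KK\Omega^b(\A_2).\label{eq:prod}
\end{gather}
They hold in every characteristic: the first because $\diff\alpha_H/\alpha_H$ contracts to $1$, the others because they can be checked in codimension one. In \eqref{eq:prod} the factors need not be essential. Reducing it modulo $\diff\alpha_H/\alpha_H$, for some $H\in\A_1$, gives
\begin{equation}\label{eq:prod0}
\Omega^p_0(\A_1\times\A_2)\cong\bigoplus_{a+b=p}\Omega^a_0(\A_1)\otimes_\KK\Omega^b(\A_2).
\end{equation}
As in \cite{DSSWW}, $\A$ is \emph{free outside $0$} (or locally free) if the sheaf of $\Omega^1(\A)$ on $\PP$ is locally free, and \emph{tame} if $\pd_S\Omega^p(\A)\le p$ for all $p$.

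\subsection{The self-dual part}

Let $M$ be a finitely generated graded reflexive $S$-module, with sheaf $\cF$ on $\PP$, and let $0<i<d$. Local duality and Serre duality give
\begin{equation}\label{eq:locdual}
\Ext^i_S(M,S)_e\cong H^{d-i}(\cF(-e-\ell))^*\cong\Ext^i_\PP(\cF,\cO(e)).
\end{equation}
If $\cF$ is not locally free, this module may have infinite length. We single out a submodule.

\begin{dfn}
The \emph{self-dual part} $T^i(M)$ of $\Ext^i_S(M,S)$ is the image of the edge map
\[
H^{i+1}_\m(M^\vee)=\bigoplus_eH^i(\cF^\vee(e))\longrightarrow\Ext^i_S(M,S)
\]
of the local-to-global spectral sequence. Thus $\dim T^i(M)_e$ is the rank of the Serre pairing
\begin{equation}\label{eq:serre}
H^i(\cF^\vee(e))\times H^{d-i}(\cF(-e-\ell))\longrightarrow H^d(\cO(-\ell))=\KK .
\end{equation}
\end{dfn}

\begin{lem}\label{lem:T}\
\begin{enumerate}
\item $\dim T^i(M)_e=\dim T^{d-i}(M^\vee)_{-e-\ell}$.
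\item $T^i(M)\subseteq H^0_\m(\Ext^i_S(M,S))$, with equality if $i=1$ or if $\cF$ is locally free outside a finite set.
\item $T^i(M)=\Ext^i_S(M,S)$ if $\cF$ is locally free or if $i=d-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the symmetry of \eqref{eq:serre}. The edge map from $\Ext^i_S(M,S)$ to $\bigoplus_eH^0(\mathcal Ext^i(\cF,\cO(e)))$ is bijective in large degrees, and its target has no nonzero submodule of finite length. So its kernel is $H^0_\m(\Ext^i_S(M,S))$. This kernel contains $T^i(M)$, and the quotient is filtered by subquotients of $H^a(\mathcal Ext^{i-a}(\cF,\cO(e)))$ with $0<a<i$. This proves (2) and the first case of (3).

Finally, the edge map $H^1(\cF(k))\to\Ext^1_\PP(\cF^\vee,\cO(k))$ is injective. Hence for $i=d-1$ the pairing \eqref{eq:serre} has no kernel in its second argument, and \eqref{eq:locdual} gives the claim.
\end{proof}

\subsection{Results}

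Our main result is Theorem~\ref{th:main}, proved in Section~\ref{sec:extremal}. For every $\A$ with $n>\ell$ and every $0<p<\ell-1$, it gives
\begin{gather}
\dim T^p(\Omega^p_0(\A))_{j-p}\le g(p,j),\qquad 0\le j<n-\ell,\label{eq:degreewise}\\
\sum_{i=1}^{\ell-2}\binom{\ell-1}{i}\len T^i(\Omega^p_0(\A))\le\binom{\ell-1}{p}\binom{n-1}{\ell}.\label{eq:length}
\end{gather}
Equality in a single one of these inequalities forces $\A$ to be generic. If $\A$ is free outside $0$, then $T^i$ is all of $\Ext^i$. One might hope to replace $T^i$ in general by the largest submodule of finite length, but Example~\ref{ex:product} shows that this is false. The full Ext modules of an arbitrary arrangement are bounded in Theorem~\ref{th:reg} and Corollary~\ref{cor:whole}.

In Section~\ref{sec:jac} we identify the first Ext module of the $1$-forms with the embedded part of the Jacobian ideal. This removes Euler homogeneity, freeness outside points and holonomicity from the freeness criteria of \cite[\S2]{DSSWW}. Section~\ref{sec:homological} contains the two tools for the main theorem. In Section~\ref{sec:tame} we lower the bound $\binom{n-1}{\ell}$ to $\frac{n-1}{\ell}\beta(\A)$, where $\beta$ is Crapo's invariant, for tame arrangements free outside $0$ in characteristic zero.

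\section{Embedded components of the Jacobian ideal}\label{sec:jac}

In this section $Y$ is any reduced divisor on a smooth variety over $\KK$ or on a complex manifold. Let $R$ be the local ring of the ambient space at a point and $f\in R$ an equation of $Y$. Let $I$ be generated by $f$ and its partial derivatives. It defines the \emph{Jacobian scheme} $Z$, which has codimension at least $2$. Denote by $I^{\mathrm{top}}/I$ the largest submodule of $R/I$ supported in codimension at least $3$. Recall that $D=\Der(-\log Y)$ and $\Omega^1(\log Y)$ are dual to each other. The following observation is an elementary use of the transpose of Auslander and Bridger \cite{AB69}.

\begin{prp}\label{prp:jac}
There is an isomorphism $I^{\mathrm{top}}/I\cong\Ext^1_R(\Omega^1(\log Y),R)$. For an arrangement, with $S$ in place of $R$, there is a graded isomorphism
\[
I^{\mathrm{top}}/I\cong\Ext^1_S(\Omega^1_0(\A),S)(-n).
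\]
\end{prp}

\begin{proof}
Applying vector fields to $f$ gives the exact sequence
\begin{equation}\label{eq:jacseq}
0\to D\to R^\ell\to R/(f)\to R/I\to0 .
\end{equation}
Let $\w$ define the non-free locus of $D$, which has codimension at least $3$ by reflexivity. Outside this locus $R/I$ has projective dimension at most $2$, and so no associated prime of codimension at least $3$. Hence $I^{\mathrm{top}}/I=H^0_\w(R/I)$. Now $H^a_\w(R)=0$ for $a\le2$ and $H^a_\w(R/(f))=0$ for $a\le1$, so \eqref{eq:jacseq} yields $H^0_\w(R/I)\cong H^2_\w(D)$.

Dualizing a free resolution $F_\bullet$ of $\Omega^1(\log Y)$ gives exact sequences
\[
0\to D\to F_0^\vee\to F_1^\vee\to C\to0,\qquad 0\to\Ext^1_R(\Omega^1(\log Y),R)\to C\to F_2^\vee .
\]
The first shows that $H^2_\w(D)\cong H^0_\w(C)$. The second identifies $H^0_\w(C)$ with the Ext module, since the latter is supported on the non-free locus. In the graded case the last two terms of \eqref{eq:jacseq} are twisted by $n$.
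\end{proof}

\begin{thm}\label{th:free}
A reduced divisor $Y$ is free if and only if $\pd\Omega^1(\log Y)\le1$ at every point and all associated primes of $\cO_Z$ have codimension $2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prp:jac}, the second condition says that $\Ext^1_R(\Omega^1(\log Y),R)$ vanishes at every point. For a module of projective dimension at most $1$ over a local ring, this vanishing is equivalent to freeness.
\end{proof}

\section{Homological bounds}\label{sec:homological}

\subsection{Regularity}

Recall that $\reg M\le\rho$ means $H^a_\m(M)_e=0$ whenever $e>\rho-a$. We use a variant of the approximation method of Derksen and Sidman \cite{DS04}.

\begin{lem}\label{lem:approx}
Let $M$ be a finitely generated graded $S$-module. Suppose that $S_1$ is spanned by forms $\alpha$ for which $\alpha\colon M(-1)\to M$ factors through a finitely generated graded module of regularity at most $\rho$. Then
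\[
H^a_\m(M)_e\longrightarrow H^a_\m(M/\m M)_e
\]
is injective for $e>\rho-a$. In particular, the source vanishes if also $a>0$.
\end{lem}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Taking a direct sum, we find one module $M'$ of regularity at most $\rho$ through which multiplication by every linear form factors. Choose a linear form $z$ whose annihilators in $M$ and $M'$ have finite length. Then
\[
H^a_\m(M(-1))\overset{z}{\longrightarrow}H^a_\m(M)\longrightarrow H^a_\m(M/zM)
\]
is exact, and the first map is zero in degrees $e>\rho-a$. Since $\reg M'/zM'\le\rho$, the induction hypothesis applies to $M/zM$ over $S/(z)$.
\end{proof}

The first assertion below is due to Bath \cite{Bath} over $\mathbb C$. We include it because we need it in all characteristics.

\begin{thm}\label{th:reg}
For all $p$, one has $\reg\Omega^p(\A)\le0$. For all $p$ and all $i\ge1$, the module $\Ext^i_S(\Omega^p(\A),S)$ vanishes in degrees below $-i$, and
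\[
\reg\Ext^i_S(\Omega^p(\A),S)\le n-\ell-1-i .
\]
The same statements hold for the direct summand $\Omega^p_0(\A)$.
\end{thm}

\begin{proof}
Let $F_\bullet$ be the minimal free resolution of $M=\Omega^p(\A)$. Choose $\ell$ independent hyperplanes in $\A$. Their logarithmic $p$-forms make up a free module generated in degree $0$, so multiplication by the other $m$ linear forms embeds $M$ in a sum of copies of $S(m)$. The elements of $M_{-m}$ generate a free summand of this sum, and hence of $M$. A complement lives in degrees at least $1-m$. Therefore
\begin{equation}\label{eq:gens}
F_i^\vee\text{ is generated in degrees at most }m-1-i,\qquad i\ge1 .
\end{equation}

Put $C_i=\coker(F_{i-1}^\vee\to F_i^\vee)$ for $i\ge1$. We prove both regularity bounds, together with $\reg C_i\le m-1-i$, by induction on $n$. The case $n=0$ is trivial. If some $\A\minus\{H\}$ is not essential, then $\A$ is the product of an arrangement $\A_1$ with the same $m$ and a point in a line. By \eqref{eq:prod},
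\[
M\cong\big(\Omega^p(\A_1)\oplus\Omega^{p-1}(\A_1)\big)\otimes_\KK\KK[x],
\]
and all claims follow from those for $\A_1$.

Otherwise the induction hypothesis applies to $M'=\Omega^p(\A\minus\{H\})$ for each $H$, with $m-1$ in place of $m$. Multiplication by $\alpha_H$ factors as
\begin{equation}\label{eq:factor}
M(-1)\longrightarrow M'\longrightarrow M .
\end{equation}
As $H^0_\m(M)=0$, Lemma~\ref{lem:approx} gives $\reg M\le0$.

Lift \eqref{eq:factor} to minimal resolutions and dualize. The composite differs from $\alpha_H$ by $h\partial+\partial h$, where $\partial$ is the differential of $F_\bullet^\vee$ and $h$ is a homotopy. On $C_i$ the term $\partial h$ is zero, and $h\partial$ factors through $F_{i+1}^\vee$. So $\alpha_H\colon C_i(-1)\to C_i$ factors through $(C_i'\oplus F_{i+1}^\vee)(-1)$, where $C'_i$ is formed from $M'$. This module has regularity at most $m-1-i$, by induction and \eqref{eq:gens}. Lemma~\ref{lem:approx} and \eqref{eq:gens} now give $\reg C_i\le m-1-i$.

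Likewise, multiplication by $\alpha_H$ on $\Ext^i_S(M,S)$ factors through $\Ext^i_S(M',S)(-1)$. Lemma~\ref{lem:approx} gives the required vanishing of $H^a_\m(\Ext^i_S(M,S))$ for $a>0$. For $a=0$ it follows from $\Ext^i_S(M,S)\subseteq C_i$. This completes the induction.

Finally, $\reg M\le0$ implies that $F_i^\vee$ vanishes in degrees below $-i$.
\end{proof}

By \eqref{eq:g}, generic arrangements attain both bounds on $\Ext^i$ when $0<i=p<\ell-1$ and $n>\ell$.

\subsection{Ranks of Serre pairings}

Here $d,m\ge1$ are arbitrary, and
\[
g(i,j)=\binom{m-1-j+i}{i}\binom{d-i+j}{j}
\]
as in \eqref{eq:g}. Let $\cF$ and $\cG$ be coherent sheaves on $\PP=\PP^d$, and let $\mu\colon\cF\otimes\cG\to\cO(m)$ be a pairing of generic rank $r$. At each point $x$, the pairing $\mu(x)$ of the fibres has rank at most $r$. For $0\le q\le d$ and $0\le j<m$, let $\rho(q,j)$ be the rank of the induced pairing
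\[
H^q(\cF(-1-q-j))\times H^{d-q}(\cG(q+j-d-m))\longrightarrow H^d(\cO(-d-1))=\KK .
\]

\begin{prp}\label{prp:pairing}
Suppose that $\cF$ and $\cG$ are $0$-regular. Then, for any $j_0,\dots,j_d$ in $\{0,\dots,m-1\}$,
\begin{equation}\label{eq:pairing}
\sum_{q=0}^d\binom dq\frac{\rho(q,j_q)}{g(d-q,j_q)}\le r .
\end{equation}
If equality holds, then $\mu(x)$ has rank $r$ for every closed point $x\in\PP$.
\end{prp}

The idea of testing cohomology against Koszul complexes of multilinear forms comes from Eisenbud and Schreyer \cite{ES09}. For a vector bundle and its dual, the bound on each separate summand of \eqref{eq:pairing} also follows from their decomposition of cohomology tables. To handle arbitrary sheaves and all $q$ together, we compare several filtrations on one vector space.

\begin{proof}
Put $\cB=R\mathcal Hom(\cG,\cO(m))$, and let $\varphi\colon\cF\to\cB$ be induced by $\mu$. By Serre duality, $H^a(\cB(k))$ is dual to $H^{d-a}(\cG(-m-k-d-1))$. So $\rho(q,j)$ is the rank of $\varphi$ on $H^q(\cF(-1-q-j))$, and the regularity hypotheses read
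\begin{equation}\label{eq:van}
H^a(\cF(-a))=0\quad(a>0),\qquad H^a(\cB(-1-m-a))=0\quad(a<d).
\end{equation}

\emph{Step 1: a finite scheme.}
Let $\PP'=\PP^{m-1}$ and $N=d+m-1$. Choose linear forms $a_1,\dots,a_N$ on $\PP$ and $b_1,\dots,b_N$ on $\PP'$, each family in general position. At most $d$ of the former and $m-1$ of the latter vanish at a point. Hence the products $a_kb_k$ define a reduced complete intersection $\Xi\subset\PP\times\PP'$ of $\binom Nd$ points. After a change of coordinates, we may assume that a prescribed point of $\PP$ lies in the projection of $\Xi$.

For $\cC\in\{\cF,\cB\}$ and a vector bundle $\cV$ on $\PP'$, set
\[
U(\cC,\cV)=H^0\big(\cO_\Xi\otimes^L(\cC(-1)\boxtimes\cV)\big).
\]
The Koszul resolution of $\cO_\Xi$ gives a spectral sequence, natural in $\cC$ and $\cV$, with
\begin{equation}\label{eq:ss}
E_1^{-u,v}(\cC,\cV)=H^v\big(\cC(-1-u)\boxtimes\cV(-u)\big)^{\oplus\binom Nu},\qquad0\le u\le N .
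\end{equation}
Its differentials decrease $u$. Its abutment in degree $0$ is $U(\cC,\cV)$, which acquires an increasing filtration $W_\bullet$ with $W_u/W_{u-1}=E_\infty^{-u,u}$.

Since $H^0(\cB\otimes^L\KK(x))$ is the dual of the fibre of $\cG$ at $x$, the map $\varphi\colon U(\cF,\cV)\to U(\cB,\cV)$ has rank
\begin{equation}\label{eq:total}
\rk\cV\cdot\sum_{(x,y)\in\Xi}\rk\mu(x)\ \le\ \rk\cV\cdot r\binom Nd .
\end{equation}

\emph{Step 2: isolating one cohomology group.}
Take $\cV=\Omega^j_{\PP'}(j+q)$. By Bott's formula, which holds in every characteristic, $H^b(\cV(-u))$ is nonzero only in the following cases:
\begin{equation}\label{eq:bott}
u<q,\ b=0;\qquad u=q+j,\ b=j;\qquad u\ge q+m,\ b=m-1 .
\end{equation}
In the middle case it has dimension one. Thus, for $w=q+j$, the map $\varphi$ on $E_1^{-w,w}$ has rank $\binom Nw\rho(q,j)$.

Differentials leaving the position $(-w,w)$ end at positions $(-u,u+1)$ with $u<w$. By \eqref{eq:bott} and the K\"unneth formula, $E_1^{-u,u+1}(\cF,\cV)$ is then a sum of copies of $H^{u+1}(\cF(-1-u))$. This is zero by \eqref{eq:van}.

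Differentials arriving at $(-w,w)$ start at positions $(-u,u-1)$ with $w<u\le N$. There $E_1^{-u,u-1}(\cB,\cV)$ is a sum of copies of $H^{u-m}(\cB(-1-u))$. This is zero by \eqref{eq:van}, because $u-m<d$.

So at the position $(-w,w)$ the map $\varphi$ factors as
\[
E_1(\cF,\cV)\twoheadrightarrow E_\infty(\cF,\cV)\longrightarrow E_\infty(\cB,\cV)\hookrightarrow E_1(\cB,\cV).
\]
Hence the map induced by $\varphi$ on $W_w/W_{w-1}$ has rank $\binom Nw\rho(q,j)$ as well.

\emph{Step 3: comparing the filtrations.}
Let $c$ be a common multiple of the numbers $c_q=\binom{m-1}{j_q}$, and put
\[
\cV_q=\Omega^{j_q}_{\PP'}(j_q+q)^{\oplus c/c_q},\qquad w_q=q+j_q .
\]
Each $\cV_q$ has rank $c$. Both $\Omega^j_{\PP'}(j)^\vee$ and $\Omega^j_{\PP'}(j+1)$ are globally generated. So general maps
\[
\cV_q\longrightarrow\cO(q)^{\oplus c}\longrightarrow\cV_{q+1}
\]
are isomorphisms at the finitely many points in the projection of $\Xi$. We use them to identify all the spaces $U(\cF,\cdot)$ with each other, and likewise all the $U(\cB,\cdot)$. These identifications commute with $\varphi$.

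By \eqref{eq:bott} with $j=0$, the columns $q<u<q+m$ of \eqref{eq:ss} vanish for $\cV=\cO(q)$. Since $q\le w_q<q+m$ and $q<w_{q+1}$, naturality gives
\[
W_{w_q}U(\cF,\cV_q)\subseteq W_{w_q}U(\cF,\cO(q)^{\oplus c})=W_qU(\cF,\cO(q)^{\oplus c})\subseteq W_{w_{q+1}-1}U(\cF,\cV_{q+1}).
\]
Let $I_q=\varphi(W_{w_q}U(\cF,\cV_q))$ and $I_{-1}=0$. The inclusions above show that
\[
I_{q-1}\subseteq I_q\cap W_{w_q-1}U(\cB,\cV_q).
\]
By Step 2, therefore,
\[
\dim I_q-\dim I_{q-1}\ge\frac c{c_q}\binom N{q+j_q}\rho(q,j_q).
\]
Sum over $q$ and bound $\dim I_d$ by \eqref{eq:total}. This yields \eqref{eq:pairing}, because
\[
\frac{\binom N{q+j}}{\binom{m-1}j\binom Nd}=\frac{d!\,j!\,(m-1-j)!}{(q+j)!\,(d-q+m-1-j)!}=\frac{\binom dq}{g(d-q,j)} .
\]
Equality in \eqref{eq:pairing} forces equality in \eqref{eq:total}. Then $\mu$ has rank $r$ at the prescribed point, which was arbitrary.
\end{proof}

\section{Generic arrangements are extremal}\label{sec:extremal}

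From now on $n>\ell\ge3$ and $0<p<\ell-1$. By Lemma~\ref{lem:T} and Theorem~\ref{th:reg}, the module $T^i(\Omega^p_0(\A))$ is concentrated in the degrees $j-i$ with $0\le j<m$.

\begin{thm}\label{th:main}
Let $\A$ be any central, essential arrangement of $n>\ell$ hyperplanes in $\KK^\ell$, and let $0<p<\ell-1$. Then
\begin{equation}\label{eq:main}
\sum_{i=1}^{\ell-2}\binom{\ell-1}{i}\max_{0\le j<n-\ell}\frac{\dim T^i(\Omega^p_0(\A))_{j-i}}{g(i,j)}\ \le\ \binom{\ell-1}{p}.
\end{equation}
In particular, \eqref{eq:degreewise} and \eqref{eq:length} hold. If $\A$ is generic, all of these inequalities are equalities. Otherwise all of them are strict.
\end{thm}

Two lemmas prepare the case of equality. The first is the calculation of \cite[\S4]{DSSWW}, for which we give a short argument valid in every characteristic; compare \cite[\S3]{RS}.

\begin{lem}\label{lem:generic}
If $\A$ is generic, then it is free outside $0$, one has $\Ext^i_S(\Omega^p_0(\A),S)=0$ for $i\ne0,p$, and
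\[
\dim\Ext^p_S(\Omega^p_0(\A),S)_{j-p}=g(p,j),\qquad0\le j<m .
\]
\end{lem}

\begin{proof}
The $\alpha_H$ embed $\PP$ in $\PP^{n-1}$, transversally to all coordinate subspaces. The logarithmic conormal sequence is then the resolution
\[
0\to\cO(-1)^{\oplus m}\to\cO^{\oplus(n-1)}\to\cE\to0
\]
of \cite{DK93}, where $\cE$ is the locally free sheaf of $\Omega^1_0(\A)$. Hence $\cF=\bigwedge^p\cE$ has a resolution of length $p$ whose $s$-th term is a sum of copies of $\cO(-s)$. Put $q=d-p$. The resolution shows that $H^a(\cF(k))$ vanishes if $0<a<q$, if $a=0$ and $k<0$, and for all $a$ if $-q\le k\le-1$.

The Serre dual of $\cF(k)$ is $(\bigwedge^q\cE)(-k-n)$. So $H^a(\cF(k))$ also vanishes if $q<a<d$, if $a=d$ and $k>-n$, and for all $a$ if $1-n\le k\le p-n$. The vanishing of the Ext modules follows from \eqref{eq:locdual} and, for $i\ge d$, from reflexivity.

We have found $d$ distinct roots of the Hilbert polynomial of $\cF$, whose leading coefficient is $\binom dp/d!$. Thus
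\[
\chi(\cF(k))=\frac1{p!\,q!}\prod_{a=1}^q(k+a)\prod_{b=1}^p(k+n-b).
\]
At $k=-1-q-j$ only $H^q$ is nonzero, and $|\chi(\cF(k))|=g(p,j)$.
\end{proof}

\begin{lem}\label{lem:detect}
If the sheaf of $\Omega^p_0(\A)$ is locally free and $\Omega^p_0(\A)_{-1}=0$, then $\A$ is generic.
\end{lem}

\begin{proof}
Suppose not, and let $s+1$ be the least size of a dependent set of the $\alpha_H$. Then $2\le s\le\ell-1$.

If $s=2$, we may write three of the forms as $x$, $y$ and $x+y$. Then
\[
\omega=\frac{x\,\diff y-y\,\diff x}{xy(x+y)}
\]
lies in $\Omega^1_0(\A)_{-1}$. The forms $\diff\log(\alpha_H/\alpha_{H'})$ have degree $0$ and span $\Omega^1_0(\A)$ generically. So the product of $\omega$ with a suitable $p-1$ of them is a nonzero element of $\Omega^p_0(\A)_{-1}$, a contradiction.

If $s\ge3$, let $X$ be the flat defined by a dependent set of size $s+1$, and $\p\ne\m$ its prime. By minimality of $s$, the arrangement $\A_X$ is the product of an empty arrangement in $\KK^{\ell-s}$ and a generic arrangement $\A_1$ of more than $s$ hyperplanes in $\KK^s$. Let $a=\min(p,s-2)$. Then $0<a<s-1$ and $0\le p-a\le\ell-s$. By \eqref{eq:prod0}, the module $\Omega^p_0(\A)_\p$ has the extension of $\Omega^a_0(\A_1)$ to $S_\p$ as a direct summand. By Lemma~\ref{lem:generic} this summand is not free, again a contradiction.
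\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\cF$ and $\cG$ be the sheaves of $\Omega^p_0(\A)$ and $\Omega^{d-p}_0(\A)$. Both are $0$-regular by Theorem~\ref{th:reg}, and $\cG=\cF^\vee(m)$ by \eqref{eq:dual}. For the evaluation pairing we have $r=\binom dp$ and
\[
\rho(d-i,j)=\dim T^i(\Omega^p_0(\A))_{j-i},\qquad0<i<d .
\]
Moreover $\rho(0,0)=\dim H^0(\cF(-1))$ by Serre duality, since $\mathcal Hom(\cG,\cO(m))=\cF$. Apply Proposition~\ref{prp:pairing} with $j_0=j_d=0$, and with the other $j_q$ realizing the maxima in \eqref{eq:main}. Dropping the terms $q=0$ and $q=d$ gives \eqref{eq:main}.

If \eqref{eq:main} is an equality, then so is \eqref{eq:pairing}, and $H^0(\cF(-1))=0$. By the proposition, near any point there are $r$ sections of $\cF$ and $r$ sections of $\cG$ whose matrix of pairings is invertible. So each stalk of $\cF$ has a free summand of rank $r$. Being torsion-free of rank $r$, the stalk is free. By Lemma~\ref{lem:detect}, $\A$ is generic.

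The inequality \eqref{eq:degreewise} follows from the summand $i=p$ of \eqref{eq:main}, and \eqref{eq:length} follows from the identity
\[
\sum_{j=0}^{m-1}g(i,j)=\binom{m+d}{d+1}=\binom{n-1}{\ell}.
\]
Both are strict when \eqref{eq:main} is. For generic $\A$, Lemmas~\ref{lem:generic} and~\ref{lem:T} give equality throughout.
\end{proof}

\subsection{Consequences}

Lemma~\ref{lem:T} turns the theorem into statements about familiar modules.

\begin{cor}\label{cor:locfree}
If $\A$ is free outside $0$, then
\[
\sum_{i=1}^{\ell-2}\binom{\ell-1}{i}\len\Ext^i_S(\Omega^p_0(\A),S)\le\binom{\ell-1}{p}\binom{n-1}{\ell},
\]
with equality exactly for generic $\A$. If $\A$ is free outside $0$ and not generic, then
\[
\len\Ext^p_S(\Omega^p_0(\A),S)\le\binom{n-1}{\ell}-(n-\ell).
\]
\end{cor}

\begin{proof}
Here $T^i=\Ext^i$. For the last claim, \eqref{eq:degreewise} is strict in each of $n-\ell$ degrees.
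\end{proof}

\begin{cor}\label{cor:jac}
Let $\A$ be arbitrary, let $I\subset S$ be generated by $f$ and its partial derivatives, and let $I^{\mathrm{sat}}$ be the saturation of $I$. Then
\[
\dim(I^{\mathrm{sat}}/I)_{n-1+j}\le(n-\ell-j)\binom{\ell-2+j}{j},\qquad0\le j<n-\ell,
\]
and $I^{\mathrm{sat}}/I$ vanishes in all other degrees. Equality for one $j$ holds if and only if $\A$ is generic.

If $\p$ is the prime of a flat $X$ of rank $s\ge3$, then
\[
\len H^0_\p(S_\p/I_\p)\le\binom{|\A_X|-1}{s},
\]
with equality if and only if the essentialization of $\A_X$ is generic.
\end{cor}

\begin{proof}
By Proposition~\ref{prp:jac} and Lemma~\ref{lem:T}, we have $I^{\mathrm{sat}}/I\cong T^1(\Omega^1_0(\A))(-n)$. Now use Theorem~\ref{th:main} with $p=1$. The ideal $I_\p$ is extended from the corresponding ideal of the essentialization of $\A_X$, so the second part follows from the first. (If $|\A_X|=s$, both sides are zero.)
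\end{proof}

The Ext modules of positive dimension can be bounded by cutting with hyperplanes.

\begin{cor}\label{cor:whole}
For arbitrary $\A$ and $0<i<\ell-1$, the Hilbert series of $\Ext^i_S(\Omega^p_0(\A),S)$ is bounded coefficientwise by
\[
\frac1{i+1}\binom{\ell-1}{p}\cdot\frac{t^{-i}}{(1-t)^{\ell-i-2}}\sum_{j=0}^{m-1}(j+1)\binom{m-1-j+i}{i}t^j .
\]
\end{cor}

\begin{proof}
Let $q\ge1$, and let $\cF$ be a reflexive sheaf of rank $r$ on $\PP^{i+q}$ such that $\cF$ and $\cF^\vee(m)$ are $0$-regular. Put $h_j(\cF)=\dim H^q(\cF(-1-q-j))$, which is zero for $j<0$. By \eqref{eq:locdual}, it suffices to show that, coefficientwise,
\[
\sum_jh_j(\cF)t^j\le\frac{r}{i+1}\cdot\frac1{(1-t)^{q-1}}\sum_{j=0}^{m-1}(j+1)\binom{m-1-j+i}{i}t^j .
\]

For $q=1$, Lemma~\ref{lem:T}(3) shows that $h_j(\cF)$ is the rank of the Serre pairing with $H^i(\cF^\vee(j-i))$. This group vanishes for $j\ge m$, and Proposition~\ref{prp:pairing} gives the bound for $j<m$.

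For $q>1$, let $L$ be a general hyperplane. The restrictions of $\cF$ and $\cF^\vee$ to $L$ are reflexive \cite[Cor.~1.1.14]{HL}. They are dual to each other in codimension one, and hence everywhere. Restriction preserves the regularity bounds, so $\cF|_L$ satisfies our hypotheses. The restriction sequence gives $h_j(\cF)\le h_{j-1}(\cF)+h_j(\cF|_L)$, and the claim follows by induction on $q$.
\end{proof}

\begin{rmk}
For $i\le p$, Corollary~\ref{cor:whole} is optimal up to a factor independent of $n$ and of the degree. Take the product of a generic arrangement of $m+i+2$ hyperplanes in $\KK^{i+2}$ with a Boolean arrangement. By \eqref{eq:prod0} and Lemma~\ref{lem:generic}, it has exactly the displayed series, with the constant $\binom{\ell-i-2}{p-i}$ in place of $\frac1{i+1}\binom{\ell-1}p$.
\end{rmk}

For $p=1$ and $p=\ell-2$, the bound \eqref{eq:degreewise} applies to the whole finite-length part of $\Ext^p$. For other $p$ this can fail.

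\begin{exa}\label{ex:product}
Let $\A_1$ be a generic arrangement of $\nu$ hyperplanes in $\KK^7$, and let $\A=\A_1\times\A_1$. So $\ell=14$ and $n=2\nu$. By \eqref{eq:split} and \eqref{eq:prod0}, the module $\Omega^6_0(\A)$ has the direct summand
\[
\bigoplus_{a=1}^5\Omega^a_0(\A_1)\otimes_\KK\Omega^{6-a}_0(\A_1).
\]
The K\"unneth formula and the generic calculation give
\[
\len H^0_\m\big(\Ext^6_S(\Omega^6_0(\A),S)\big)\ge5\binom{\nu-1}{7}^2 .
\]
As $\nu\to\infty$, the ratio of the right side to $\binom{2\nu-1}{14}$ tends to
\[
5\binom{14}{7}\Big/2^{14}=\frac{17160}{16384}>1 .
\]
So for large $\nu$ the finite-length part is longer than $\binom{n-1}{\ell}$.
\end{exa}

\section{Tame arrangements}\label{sec:tame}

The concentration in one cohomological degree found in \cite[Thm.~4.1]{DSSWW} persists for the self-dual part of any tame arrangement.

\begin{prp}\label{prp:tame}
If $\A$ is tame, then $T^i(\Omega^p_0(\A))=0$ for $i\ne p$.
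\end{prp}

\begin{proof}
For $i>p$ the Ext module itself vanishes. For $i<p$, Lemma~\ref{lem:T}(1) and \eqref{eq:dual} reduce the claim to the vanishing of $T^{d-i}(\Omega^{d-p}_0(\A))$, which is the previous case.
\end{proof}

Write the Poincar\'e polynomial of $\A$ as $(1+t)\sum_kb_kt^k$. Crapo's invariant is $\beta(\A)=\sum_k(-1)^{d-k}b_k\ge0$. For generic $\A$ it equals $\binom{n-2}{\ell-1}$, so the following bound is attained. Its hypotheses on $\A$ are automatic in rank three.

\begin{thm}\label{th:beta}
Suppose that $\KK$ has characteristic zero, that $\A$ is free outside $0$, and that $\pd_S\Omega^1(\A)\le1$. Then the modules $\Ext^p_S(\Omega^p_0(\A),S)$, $0<p<\ell-1$, have a common length $\lambda$, and
\[
\lambda\le\frac{n-1}{\ell}\,\beta(\A).
\]
\end{thm}

The first assertion comes from classical facts, which we recall. Let $\psi\colon F\to G$ be a map of graded free $S$-modules with $\rk F-\rk G=c-1$, whose maximal minors generate a proper ideal $J$ of height $c$. Put $M_0=S/J$ and $M_k=\Sym^k(\coker\psi)$ for $k\ge1$.
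\begin{enumerate}
\item[(a)] For $0\le k\le c$, the module $M_k$ has a free resolution of length $c$. For $k\ge1$ it ends in the Koszul strand $\bigwedge^kF\to\dots\to F\otimes\Sym^{k-1}G\to\Sym^kG$.
\item[(b)] $\Ext^c_S(M_0,S)\cong M_{c-1}\otimes\det G\otimes\det F^\vee$.
\item[(c)] If $c=\ell$, then $M_0,\dots,M_{c-1}$ have the same length.
\end{enumerate}
For (a) and (b) see \cite[\S A2.6]{Eis}, and for (c) see \cite{Kir85,BV86}.

\begin{proof}
We may assume that $\A$ is not free. Let $0\to F_1\to F_0\to\Omega^1_0(\A)\to0$ be the minimal resolution. The cokernel $Q$ of $F_0^\vee\to F_1^\vee$ is nonzero of finite length, so the facts above apply with $c=\ell$. The dual of the $p$-th Koszul strand has length $p\le\ell-2$ and is acyclic outside $0$. By the acyclicity lemma it resolves $\bigwedge^p\Omega^1_0(\A)$. This module thus has depth at least $2$ and equals $\Omega^p_0(\A)$, as in \cite{MS01}. Hence $\Ext^p_S(\Omega^p_0(\A),S)\cong\Sym^pQ$. By (c), the modules $\Sym^kQ$, $1\le k\le d$, have a common length $\lambda$.

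Let $\cE$ be the sheaf of $\Omega^1_0(\A)$. Musta\c{t}\u{a} and Schenck \cite{MS01} proved that the Chern polynomial of $\cE(1)$ is $\sum_kb_kt^k$, whence $c_d(\cE)=\beta:=\beta(\A)$. By Theorem~\ref{th:reg}, $\cE$ is globally generated. So a general $\omega\in\Omega^1_0(\A)_0$ vanishes on a finite scheme $\Gamma\subset\PP$ of length $\beta$.

A lift of $\omega$ to $F_0$ defines a map $\psi\colon F_0^\vee\to F_1^\vee\oplus S$ whose maximal minors cut out $\Gamma$. They generate a proper ideal, because $\coker\psi$ surjects onto $Q$. Its height is at least $d$ as $\Gamma$ is finite, and at most $d$ by the determinantal bound. By (a) with $c=d$, the modules $M_0,\dots,M_d$ attached to $\psi$ are Cohen--Macaulay of dimension one.

Let $\epsilon\in M_1$ be the image of $1\in S$. It has degree $0$, and $M_1/S\epsilon=Q$. So multiplication by $\epsilon$ gives maps $M_{k-1}\to M_k$ that are isomorphisms outside $0$. Since the $M_k$ have positive depth, we obtain exact sequences
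\begin{equation}\label{eq:chain}
0\to M_{k-1}\to M_k\to\Sym^kQ\to0,\qquad1\le k\le d .
\end{equation}
Each $M_k$ has multiplicity $\beta$, so its Hilbert function $h_k$ is bounded by $\beta$. By Theorem~\ref{th:reg}, $F_1^\vee$ vanishes in degrees below $-1$, so $h_k(e)=0$ for $e<-k$. Since $\det F_0\otimes\det F_1^\vee=S(m)$, fact (b) and local duality give
\begin{equation}\label{eq:sym}
h_{d-1}(e)+h_0(m-1-d-e)=\beta\qquad\text{for all }e .
\end{equation}
In particular $h_0(e)=\beta$ for $e\ge m-1$. So the cokernels in \eqref{eq:chain} live in the $n-1$ degrees $-d\le e\le m-1$.

Let $\sigma_k$ be the sum of $h_k(e)$ over these degrees. From \eqref{eq:chain}, \eqref{eq:sym} and $h_d\le\beta$, we get
\[
\sigma_k=\sigma_0+k\lambda,\qquad\sigma_0+\sigma_{d-1}=(n-1)\beta\ge\sigma_d .
\]
Thus $\lambda=\sigma_d-\sigma_{d-1}\le\sigma_0$, and so $(n-1)\beta=2\sigma_0+(d-1)\lambda\ge\ell\lambda$.
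\end{proof}

We have not been able to decide the following two refinements of Theorem~\ref{th:main}.

\begin{prb}
Is $\len T^p(\Omega^p_0(\A))\le\frac{n-1}{\ell}\beta(\A)$ for every arrangement? Is the unweighted sum $\sum_i\len T^i(\Omega^p_0(\A))$ always at most $\binom{n-1}{\ell}$? By \eqref{eq:length} and Proposition~\ref{prp:tame}, the latter holds for $p=1$, for $p=\ell-2$, and for tame $\A$.
\end{prb}

\begin{thebibliography}{99}

\bibitem{AM}
T.~Abe and S.~Murai, \emph{Residue ideals of hyperplane arrangements}, arXiv:2606.16091.

\bibitem{AB69}
M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem{Bath}
D.~Bath, \emph{Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\mathcal D_X$-modules}, arXiv:2202.01462.

\bibitem{BV86}
W.~Bruns and U.~Vetter, \emph{Length formulas for the local cohomology of exterior powers}, Math. Z. \textbf{191} (1986), 145--158.

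\bibitem{BST}
R.~Burity, A.~Simis, and \c{S}.~Toh\u{a}neanu, \emph{On the Jacobian ideal of central arrangements}, arXiv:2101.02735.

\bibitem{DSSWW}
G.~Denham, H.~Schenck, M.~Schulze, M.~Wakefield, and U.~Walther, \emph{Local cohomology of logarithmic forms}, Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 1177--1203; arXiv:1103.2459.

\bibitem{DS12}
G.~Denham and M.~Schulze, \emph{Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. \textbf{62} (2012), 27--57.

\bibitem{DS04}
H.~Derksen and J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. \textbf{188} (2004), 104--123.

\bibitem{DST}
M.~DiPasquale, J.~Sidman, and W.~Traves, \emph{Geometric aspects of the Jacobian of a hyperplane arrangement}, arXiv:2209.04929.

\bibitem{DK93}
I.~Dolgachev and M.~Kapranov, \emph{Arrangements of hyperplanes and vector bundles on $\PP^n$}, Duke Math. J. \textbf{71} (1993), 633--664.

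\bibitem{Eis}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{ES09}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{Kir85}
D.~Kirby, \emph{On the Buchsbaum--Rim multiplicity associated with a matrix}, J. London Math. Soc. (2) \textbf{32} (1985), 57--61.

\bibitem{MS01}
M.~Musta\c{t}\u{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

\bibitem{OT}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren der Mathematischen Wissenschaften, vol.~300, Springer, 1992.

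\bibitem{RS}
C.~Raicu and S.~V~Sam, \emph{Hermite reciprocity and Schwarzenberger bundles}, arXiv:2106.04495.

\bibitem{RT91}
L.~Rose and H.~Terao, \emph{A free resolution of the module of logarithmic forms of a generic arrangement}, J. Algebra \textbf{136} (1991), 376--400.

\bibitem{Wal17}
U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\end{thebibliography}

\end{document}
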